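\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\Out}{\mathcal Out}
\newcommand{\fg}{\mathfrak g}
\newcommand{\diff}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\pp}[1]{\frac{\partial}{\partial #1}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Cohomological criteria for action-angle variables]{Global Action-Angle Variables on Poisson Manifolds: Cohomological Criteria and Their Limits}
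\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, by sheaf cohomology, the non-commutative integrable systems with compact fibers over an arbitrary Poisson manifold, and we determine when the existence of global angle variables is a cohomological question. Fernandes, Laurent-Gengoux and Vanhaecke reduced this question to the existence of a coisotropic section. We replace their condition by one characteristic class for all Liouville integrable systems, and by the Chern class alone for systems of rank two with a proper action map. In general no such replacement is possible: in every rank $r\geqs2$, every analytic subset of $\R$, Borel or not, is the set of parameters for which some linear pencil of systems has global action-angle variables. For constant symplectic structures on tori, the existence of angle variables is undecidable.
\end{abstract}

\maketitle
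\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For Liouville integrable systems on symplectic manifolds, Duistermaat \cite{Duis} showed that the existence of global action-angle variables is decided by the monodromy and by a few cohomology classes. Dazord and Delzant \cite{DD} gave a cohomological classification of non-commutative integrable systems on symplectic manifolds. Their theory was later extended to twisted structures \cite{SS} and related to symplectic gerbes \cite{CFM}. When phase space is an arbitrary Poisson manifold, the semi-local theory is due to Laurent-Gengoux, Miranda and Vanhaecke \cite{LMV}, and the global theory to Fernandes, Laurent-Gengoux and Vanhaecke \cite{FLV}; see also \cite{CM} for singular symplectic manifolds.

In this paper a \textbf{non-commutative integrable system} (NCI system) of \textbf{rank} $r$ is a surjective Poisson submersion $\phi:(M,\Pi)\to(B,\pi)$ with compact connected $r$-dimensional fibers, whose tangent spaces are locally spanned by Hamiltonian vector fields of functions on $B$. It is \textbf{Liouville integrable} when $\pi=0$. By the action-angle theorem (\cite{LMV}, \cite[Thm.~2.24]{FLV}), every point of $B$ has a neighborhood $U$, with coordinates $(p,z)$, such that $\phi^{-1}(U)\simeq\T^r\times U$ and
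\begin{equation}\label{eq:model}
 \Pi=\sum_{i=1}^r\pp{\theta_i}\wedge\pp{p_i}+\sum_{j<k}c_{jk}(z)\pp{z_j}\wedge\pp{z_k}\;.
\end{equation}
The vector fields $\partial/\partial\theta_i$ generate a locally constant sheaf $\cL$ on $B$, the \textbf{action lattice}. When $\cL$ is trivial, $M$ is a principal $\T^r$-bundle, so it has a \textbf{Chern class} in $H^2(B,\Z^r)$.

The existence of global action variables is a cohomological question, by \cite[Thm.~3.6]{FLV}. For angle variables the known criterion is the following.

\begin{thm}[{\cite[Thm.~4.8]{FLV}}]\label{thm:FLV}
An NCI system has global angle variables if and only if $\cL$ is trivial and $\phi$ has a section with coisotropic image.
\end{thm}

In rank one every section is coisotropic. In higher rank the condition is a system of partial differential equations. The authors of \cite{FLV} stress that it is non-linear, and attach no obstruction class to it. This leaves two questions: when can these equations be solved, and is there a criterion like Duistermaat's for all NCI systems? We describe our answers section by section.

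Section \ref{sec:eq} sets up the equations. In Section \ref{sec:class} we extend the Dazord-Delzant classification to all NCI systems, with no regularity assumption on $\Pi$ or $\pi$ (Theorem \ref{thm:class}). The complete local invariant is a lattice of outer Poisson vector fields on $B$. The obstruction to realizing a given lattice lies in $H^2(B,\cK)$, for an explicit abelian sheaf $\cK$, and its realizations are classified by $H^1(B,\cK)$. For Liouville integrable systems, one class in $H^1(B,\cK)$ then replaces the coisotropic section (Corollary \ref{cor:angle}).

In Section \ref{sec:exist} we solve the non-linear equations. The following statement combines Theorems \ref{thm:two} and \ref{thm:compact}.

\begin{thm}\label{thm:B}
Consider an NCI system of rank $r$ with global action variables $p:B\to\R^r$ and vanishing Chern class.
\begin{enumerate}
\item If $r\leqs2$, angle variables exist over every relatively compact open subset of $B$.
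\item Suppose that the connected components of the fibers of $p$ are compact, and that the manifold $W$ of these components is homotopy equivalent to a graph; the latter is automatic if $r\leqs 2$. Then global angle variables exist.
\end{enumerate}
\end{thm}

When $W$ is contractible it follows that $M\simeq\T^r\times W\times A$, with $\Pi$ in the form (\ref{eq:model}). In \cite[Thm.~4.12]{FLV} such a splitting is obtained by assuming both global angle variables and a unique intersection property.

Section \ref{sec:borel} answers the second question in the negative, in all remaining cases. Recall that a subset of $\R$ is \textbf{analytic} if it is a continuous image of a Polish space. Every Borel set is analytic, but not conversely.

\begin{thm}\label{thm:C}
Let $r\geqs2$ and $k\geqs1$. There is a connected Poisson manifold $(B,\pi)$ of maximal rank $2k$ with the following property. For every analytic set $S\subset\R$ there is a pencil $\Pi_t=\Pi_0+t\,\Pi'$ of Poisson structures on $\T^r\times B$ such that
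\begin{enumerate}
\item each $(\T^r\times B,\Pi_t)\to(B,\pi)$ is an NCI system of rank $r$, with global action variables which do not depend on $t$;
\item this system has global angle variables if and only if $t\in S$.
\end{enumerate}
\end{thm}

Only analytic sets can occur, so this is optimal. The vanishing of a cohomology class is a Borel condition, hence no countable list of obstruction classes, of any order, can replace the coisotropic section in Theorem \ref{thm:FLV}; Corollary \ref{cor:no} makes this precise. In terms of the ranks $r$ and $2k$, \emph{a general cohomological criterion exists exactly when $r=1$ or $k=0$}. The use of non-Borel sets to rule out a type of criterion follows work in ergodic theory such as \cite{FRW}.

Section \ref{sec:ex} contains three symplectic examples. The first two show that neither hypothesis in Theorem \ref{thm:B}~(2) can be dropped. The third shows that the existence of angle variables is undecidable for systems of rank two on symplectic tori. The systems in Theorem \ref{thm:C} are not symplectic and their action maps are not proper; we do not know whether non-Borel sets occur under either of these restrictions.

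\medskip
\begin{center}{\bf Conventions}\end{center}

Manifolds are smooth, Hausdorff and second countable, and $B$ is connected. Functions on $B$ are identified with their pullbacks to $M$. We put $X_h=\{\cdot\,,h\}$ and $\T=\R/\Z$. Derivatives and brackets of $\T$-valued functions are computed with local lifts, and are real-valued. Results of \cite{FLV} are numbered as in the arXiv version.

\section{The structure equations}\label{sec:eq}

\subsection{Pre-angle variables}
Let $(e_1,\dots,e_r)$ be a trivialization of $\cL$ over an open set $U\subset B$, viewed as vector fields on $\phi^{-1}(U)$. Functions $p_i$ on $U$ with $X_{p_i}=e_i$ are \textbf{action variables}; they are Casimirs of $\pi$. We call $\T$-valued functions $\theta_j$ on $\phi^{-1}(U)$ with $e_i(\theta_j)=\delta_{ij}$ \textbf{pre-angle variables}. They are \textbf{angle variables} if moreover $\{\theta_i,\theta_j\}=0$.

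Pre-angle variables are the same as trivializations of the principal $\T^r$-bundle, so they exist if and only if its Chern class vanishes. Two trivializations of $\cL$ over $B$ differ by an element of $GL_r(\Z)$, so the existence of global angle variables can be tested with any one of them.

The $e_i$ are locally Hamiltonian, so they preserve $\Pi$. Pre-angle variables therefore define vector fields $Y_i$ and functions $a_{ij}=-a_{ji}$ on $U$ by
$$Y_i(f):=\{\theta_i,f\}\;,\qquad a_{ij}:=\{\theta_i,\theta_j\}\;.$$
We call $(Y,a)$ the \textbf{data} of $\theta$. On $\phi^{-1}(U)\simeq\T^r\times U$ we have
\begin{equation}\label{eq:Pi}
 \Pi=\sum_i\pp{\theta_i}\wedge Y_i+\sum_{i<j}a_{ij}\pp{\theta_i}\wedge\pp{\theta_j}+\pi\;.
\end{equation}

\begin{prop}\label{prop:data}
\begin{enumerate}
\item The data of pre-angle variables satisfy
\begin{equation}\label{eq:str}
 [Y_i,\pi]=0\;,\quad [Y_i,Y_j]=\{a_{ij},\cdot\}\;,\quad Y_ia_{jk}+Y_ja_{ki}+Y_ka_{ij}=0\;,
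\end{equation}
and locally there are Casimirs $p_j$ with $Y_ip_j=\delta_{ij}$. Conversely, for any $(Y,a)$ with these properties, (\ref{eq:Pi}) defines an NCI system $\T^r\times U\to U$ with pre-angle variables $\theta$.
\item The other pre-angle variables for the same trivialization of $\cL$ are $\theta+F$, with $F:U\to\T^r$. Their data are
\begin{equation}\label{eq:gauge}
 Y_i^F=Y_i+\{F_i,\cdot\}\;,\qquad a^F_{ij}=a_{ij}+Y_iF_j-Y_jF_i+\{F_i,F_j\}\;.
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
The equations (\ref{eq:str}) are the Jacobi identity for triples made of one, two or three of the $\theta_i$, completed by functions on $U$. A function $p_j$ on $U$ satisfies $X_{p_j}=\partial/\partial\theta_j$ if and only if it is a Casimir of $\pi$ and $Y_ip_j=\delta_{ij}$ for all $i$. This gives (1). Item (2) follows by expanding the brackets.
\end{proof}

Finding angle variables thus amounts to solving $a^F=0$. The equations (\ref{eq:str}) have the form of Vorobjev's conditions on the geometric data of a coupling \cite{Vor,BF}, with the actions in the role of coordinates on the base.

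\subsection{Systems built from Lie algebra bundles}\label{par:linear}
Let $N$ be a connected manifold with commuting vector fields $\partial_1,\dots,\partial_r$ and functions $p_j$ such that $\partial_ip_j=\delta_{ij}$. Let $V\to N$ be a bundle of Lie algebras. Suppose given covariant derivatives $\nabla_i$ on $V$ along the $\partial_i$, which are derivations of the bracket, and sections $R_{ij}=-R_{ji}$ of $V$, such that
$$[\nabla_i,\nabla_j]=[R_{ij},\cdot\,]\;,\qquad \nabla_iR_{jk}+\nabla_jR_{ki}+\nabla_kR_{ij}=0\;.$$
A section $\xi$ of $V$ defines a fiberwise linear function $\hat\xi$ on $B:=V^*$. We give $B$ the Poisson structure for which the functions on $N$ are Casimirs and $\{\hat\xi,\hat\eta\}=\widehat{[\xi,\eta]}$. Let $Y_i$ be the lift of $\partial_i$ with $Y_i\hat\xi=\widehat{\nabla_i\xi}$, and let $a_{ij}:=\hat R_{ij}$. By Proposition \ref{prop:data} this defines an NCI system with global action variables $p_j$.

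\begin{lemma}\label{lem:linear}
This system has global angle variables if and only if there are sections $\xi_1,\dots,\xi_r$ of $V$ such that
\begin{equation}\label{eq:MC}
 R_{ij}+\nabla_i\xi_j-\nabla_j\xi_i+[\xi_i,\xi_j]=0\;.
\end{equation}
\end{lemma}
\begin{proof}
If (\ref{eq:MC}) holds, then $F_i:=\hat\xi_i$ solves $a^F=0$. Conversely, let $F:B\to\T^r$ be a solution and let $\xi_i$ be the fiber derivative of $F_i$ along the zero section. Denote by $I$ the ideal of the zero section. Near a point of the zero section we have $F_i\equiv f_i+\hat\xi_i$ modulo $I^2$, where $f_i$ is a function on $N$, hence a Casimir. Since $Y_i(I^2)\subset I^2$ and $\{I,I^2\}\subset I^2$, the fiberwise linear part of $a^F_{ij}$ is the left hand side of (\ref{eq:MC}).
\end{proof}

\section{The classification of NCI systems}\label{sec:class}

We fix $(B,\pi)$. An \textbf{isomorphism} of NCI systems over an open set $U\subset B$ is a Poisson diffeomorphism which covers the identity of $U$.

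\subsection{The angle lattice}
Let $\Out$ be the sheaf of outer Poisson vector fields on $B$, that is, the sheaf of Poisson vector fields modulo the subsheaf of locally Hamiltonian ones (see \cite{BZ}). Its sections act on Casimirs.

\begin{defn}
A \textbf{frame} on $U$ is an $r$-tuple $Y$ of commuting Poisson vector fields such that, locally, there are Casimirs $p_j$ with $Y_ip_j=\delta_{ij}$. An \textbf{angle lattice} is a subsheaf of groups $\Lambda\subset\Out$ which is locally generated by the classes $[Y_1],\dots,[Y_r]$ of a frame.
\end{defn}

Evaluating on the $p_j$ shows that $\Lambda$ is locally constant, with local basis $[Y_1],\dots,[Y_r]$. For a frame $Y$ we denote by $M_Y$ the NCI system with data $(Y,0)$.

Local angle variables of an NCI system $M$ define a frame. By (\ref{eq:gauge}), the subsheaf of $\Out$ which it generates does not depend on their choice. Hence $M$ has an angle lattice $\Lambda_M$, which is dual to $\cL$ and is invariant under isomorphisms.

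Given an angle lattice $\Lambda$, let $\cK$ be the sheaf of homomorphisms $F$ from $\Lambda$ to the sheaf of $\T$-valued Casimirs such that
$$\lambda(F(\lambda'))=\lambda'(F(\lambda))\qquad\text{for all }\lambda,\lambda'\in\Lambda\;.$$
In terms of a frame, a section of $\cK$ is an $r$-tuple of $\T$-valued Casimirs with $Y_iF_j=Y_jF_i$.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item Two NCI systems over $B$ with the same angle lattice are isomorphic over a neighborhood of each point of $B$.
\item The sheaf of automorphisms of an NCI system with angle lattice $\Lambda$ is isomorphic to $\cK$, compatibly with all isomorphisms of such systems.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Near $b\in B$ choose angle variables $\theta,\theta'$ for the two systems, with frames $Y,Y'$. After a change in $GL_r(\Z)$ we have $[Y_i]=[Y_i']$, so $Y'_i=Y_i+\{G_i,\cdot\}$ near $b$. The data of $\theta+G$ are of the form $(Y',a)$. Since the $Y'_i$ commute, the $a_{ij}$ are Casimirs, by (\ref{eq:str}).

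Choose Casimirs $p_j$ with $Y_i'p_j=\delta_{ij}$ and $p(b)=0$. The flows of the $Y'_i$ identify a neighborhood of $b$ with $D\times Z$, where $D\subset\R^r$ is a ball and $Z$ is open in $p^{-1}(0)$. Here $Y_i'=\partial/\partial p_i$, and $\pi$ is a Poisson structure on $Z$. By (\ref{eq:str}) the form $\sum_{i<j}a_{ij}\,\diff p_i\wedge\diff p_j$ is closed on each $D\times\{z\}$. By the Poincar\'e lemma, the functions
$$H_j(p,z):=-\int_0^1\sum_i s\,p_i\,a_{ij}(sp,z)\,\diff s$$
satisfy $a_{ij}+Y'_iH_j-Y'_jH_i=0$, and the formula shows that they are Casimirs. Thus $\theta+G+H$ has data $(Y',0)$, and both systems are isomorphic to $M_{Y'}$ near $b$.

(2) An automorphism $\Psi$ fixes local action variables, hence preserves their Hamiltonian vector fields $e_i$. For local angle variables $\theta$ with frame $Y$, the functions $F_i:=\Psi^*\theta_i-\theta_i$ are therefore functions on the base. The translation by $F$ is a Poisson map if and only if $\theta+F$ has data $(Y,0)$. By (\ref{eq:gauge}) this means that $[Y_i]\mapsto F_i$ is a section of $\cK$. This section is unchanged when $\theta$ is transformed by $GL_r(\Z)$ or shifted by functions on the base. It is thus independent of $\theta$, which gives the compatibility.
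\end{proof}

\subsection{The classification theorem}

\begin{thm}\label{thm:class}
Let $\Lambda$ be an angle lattice on a Poisson manifold $(B,\pi)$. There is a canonical class $o(\Lambda)\in H^2(B,\cK)$ such that the following statements are equivalent:
\begin{enumerate}
\item[(i)] $\Lambda$ is the angle lattice of an NCI system over $B$;
\item[(ii)] $o(\Lambda)=0$.
\end{enumerate}
When they hold, $H^1(B,\cK)$ acts freely and transitively on the set of isomorphism classes of NCI systems over $B$ with angle lattice $\Lambda$.
\end{thm}
\begin{proof}
Assign to an open set $U$ the groupoid of NCI systems over $U$ with angle lattice $\Lambda|_U$. Systems and their isomorphisms can be glued over open covers of the base, so this is a stack. It has the local objects $M_Y$. By Lemma \ref{lem:local} it is a gerbe with abelian band $\cK$. Any such gerbe has a class in $H^2(B,\cK)$, which vanishes exactly when there is a global object, and the isomorphism classes of global objects then form a torsor under $H^1(B,\cK)$; see \cite[Sect.~5.2]{Bry}.
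\end{proof}

Concretely, $o(\Lambda)$ is represented by $\Psi_{\alpha\beta}\Psi_{\beta\gamma}\Psi_{\gamma\alpha}$, where the $\Psi_{\alpha\beta}$ are isomorphisms between local models, and a $1$-cocycle acts by regluing. When $\pi$ is regular of corank $r$ the systems are symplectic, $\Lambda$ is a transverse integral affine structure, and we recover the classification of \cite{DD}.

If $Y$ is a frame on $B$ which generates $\Lambda_M$, we let $c(M,Y)\in H^1(B,\cK)$ be the element which sends the class of $M_Y$ to the class of $M$.

\begin{cor}\label{cor:angle}
\begin{enumerate}
\item $M$ has global angle variables with frame $Y$ if and only if $c(M,Y)=0$.
\item If $\pi=0$ and $\cL$ is trivial, then $\Lambda_M$ is generated by a frame $Y$ on $B$, the class $c(M):=c(M,Y)$ does not depend on $Y$, and $M$ has global angle variables if and only if $c(M)=0$.
\end{enumerate}
\end{cor}
\begin{proof}
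Angle variables with frame $Y$ are the same as an isomorphism $M\to M_Y$, which gives (1). If $\pi=0$, then $\Out$ is the sheaf of all vector fields, so the frames which generate $\Lambda_M$ are its global bases. Two of them differ by an element of $GL_r(\Z)$, hence define isomorphic systems $M_Y$.
\end{proof}

\section{Existence of angle variables}\label{sec:exist}

When $\pi\neq0$, a global frame has to be found as well. In this section we solve $a^F=0$ directly.

\subsection{Systems of rank two}

\begin{thm}\label{thm:two}
An NCI system of rank two with global action variables and vanishing Chern class has angle variables over every relatively compact open subset $U$ of $B$.
\end{thm}
\begin{proof}
Choose global pre-angle variables with data $(Y,a)$, where $Y_1p_1=1$. With $F_1=0$ the equation $a^F=0$ becomes $Y_1F_2=-a_{12}$. We solve it on $K:=\overline U$ by the standard argument for vector fields without trapped orbits (cf.\ \cite[Sect.~6.4]{DH}).

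Since $p_1$ is bounded on $K$, the forward orbit of a point $b\in K$ is outside $K$ at some time $T$. The orbit is embedded because $p_1$ increases along it. It therefore has a flow box $(-\epsilon,T+\epsilon)\times D$, with $Y_1=\partial/\partial s$ and $2\epsilon<T$, whose end $(T-\epsilon,T+\epsilon)\times D$ misses $K$. Let $\chi(s)$ equal $1$ for $s\leqs T-\epsilon/2$ and $0$ for $s\geqs T$. If $g$ has compact support in $(-\epsilon,\epsilon)\times D$, then $G:=\chi(s)\int_{-\epsilon}^sg$ extends by zero to $B$ and satisfies $Y_1G=g$ on $K$. By a partition of unity, $-a_{12}$ agrees on $K$ with a finite sum of such functions $g$.
\end{proof}

\subsection{Action foliations with compact leaves}
Suppose that $\cL$ is trivialized and that $B$ carries an \textbf{action foliation}, that is, a foliation which is locally defined by action variables \cite[Sect.~3.4]{FLV}. Two sets of action variables which define this foliation and correspond to the given trivialization differ by constants. So the $\diff p_i$ are global closed $1$-forms and the foliation has no holonomy.

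Assume that its leaves are compact. By Reeb stability they are the fibers of a fiber bundle $q:B\to W$ over an $r$-dimensional manifold, on which the $p_i$ are local coordinates. The leaves are Poisson submanifolds. For any pre-angle variables, $Y_i$ is a lift of the global vector field $\partial/\partial p_i$ on $W$.

\begin{prop}\label{prop:normal}
In this situation, suppose that global angle variables exist, and let $A$ be a leaf. Then $\pi_1(W)$ acts on $A$ by Poisson diffeomorphisms, and
\begin{equation}\label{eq:normal}
 B\simeq(\widetilde W\times A)/\pi_1(W)\;,\quad M\simeq\T^r\times B\;,\quad \Pi=\sum_i\pp{\theta_i}\wedge\pp{p_i}+\pi|_A\;.
\end{equation}
\end{prop}
\begin{proof}
The $Y_i$ span a flat connection on $q$, which is complete because $q$ is proper. Parallel transport is Poisson because the $Y_i$ are Poisson vector fields. This gives the description of $B$, with $Y_i=\partial/\partial p_i$, and (\ref{eq:Pi}) gives the rest.
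\end{proof}

\begin{lemma}\label{lem:graph}
If a manifold $W$ is homotopy equivalent to a graph, its identity map is smoothly homotopic to a map whose differential has rank at most one everywhere.
\end{lemma}
\begin{proof}
Let $g:W\to\Gamma$ and $h:\Gamma\to W$ be homotopy inverses, with $\Gamma$ a simplicial graph and $h$ smooth on each closed edge. Take a smooth partition of unity $(\rho_v)$ subordinate to the inverse images of the open stars of the vertices $v$. Then $g'(w):=\sum_v\rho_v(w)v$ lies in the smallest simplex containing $g(w)$, so $g'$ is homotopic to $g$. Near any point at most two of the $\rho_v$ are non-zero. Hence $h\circ g'$ is locally a smooth function followed by a smooth path. It is homotopic, hence smoothly homotopic, to the identity.
\end{proof}

\begin{thm}\label{thm:compact}
Consider an NCI system with trivial action lattice and with an action foliation whose leaves are compact. Suppose that the leaf space $W$ is homotopy equivalent to a graph. The following statements are equivalent:
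\begin{enumerate}
\item[(i)] The Chern class vanishes;
\item[(ii)] Global angle variables exist;
\item[(iii)] The system has the form (\ref{eq:normal}).
\end{enumerate}
\end{thm}
\begin{proof}
In view of Proposition \ref{prop:normal}, only (i) $\Rightarrow$ (ii) needs a proof. Let $(Y,a)$ be the data of global pre-angle variables. By Lemma \ref{lem:graph} there is a smooth map $f:W\times\R\to W$ such that $f(\cdot,0)$ is the identity and $f(\cdot,1)$ has rank at most one. We pull back the data by $f$ and use parallel transport, as in Moser's method.

Write $s=p_0$ for the coordinate on $\R$, let $\alpha,\beta$ range over $0,\dots,r$, and let $\partial_\alpha$ be the vector field $\partial/\partial p_\alpha$ on $W\times\R$. The functions $f^k_\alpha:=(f^*\diff p_k)(\partial_\alpha)$ satisfy $\partial_\alpha f^k_\beta=\partial_\beta f^k_\alpha$. On $W\times\R\times B$, equipped with the Poisson structure $\pi$, put
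$$\tilde Y_\alpha:=\partial_\alpha+\sum_kf^k_\alpha Y_k\;,\qquad\tilde a_{\alpha\beta}:=\sum_{k,l}f^k_\alpha f^l_\beta\,a_{kl}\;.$$
These satisfy (\ref{eq:str}): the $f^k_\alpha$ are Casimirs which are killed by the $Y_l$, and the terms containing $\partial_\alpha f^k_\beta$ cancel by symmetry. The $\tilde Y_\alpha$ are tangent to the Poisson submanifold
$$\tilde B:=\{(w,s,b)\mid f(w,s)=q(b)\}\;,$$
to which we restrict. The projection $\tilde B\to W\times\R$ is proper and sends $\tilde Y_0$ to $\partial_0$, so $\tilde Y_0$ is complete. The slice $s=0$ of $\tilde B$ is a copy of $B$. The flow of $\tilde Y_0$ therefore identifies $\tilde B$ with $(B\times\R,\pi)$, in such a way that $\tilde Y_0=\partial/\partial s$.

For $i,j\geqs1$, the objects $\tilde Y_i$, $\tilde a_{ij}$ and $\tilde a_{0i}$ now become families $Y_i^s$, $a^s_{ij}$ and $h_i^s$ on $B$. We have $(Y^0,a^0)=(Y,a)$, and $a^1=0$ by the rank condition. The equations (\ref{eq:str}) with one index equal to $0$ read
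$$\partial_sY^s_i=\{h_i^s,\cdot\}\;,\qquad\partial_sa^s_{ij}=Y^s_ih^s_j-Y^s_jh^s_i\;.$$
Let $F^s_i:=\int_0^sh_i^\sigma\,\diff\sigma$. The first equation gives $Y_i^s=Y_i+\{F_i^s,\cdot\}$. Differentiating (\ref{eq:gauge}), we find
$$\partial_s\,a_{ij}^{F^s}=Y_ih^s_j-Y_jh^s_i+\{F^s_i,h^s_j\}-\{F^s_j,h^s_i\}=Y_i^sh^s_j-Y^s_jh^s_i=\partial_sa_{ij}^s\;.$$
Hence $a^{F^1}=a^1=0$, and $\theta+F^1$ are global angle variables.
\end{proof}

If the $p_i$ are global functions, then $W$ is not compact. For $r\leqs2$ it is then a line or an open surface, so it is homotopy equivalent to a graph. In rank one, pre-angle variables are angle variables. This completes the proof of Theorem \ref{thm:B}.

\section{The limits of cohomological criteria}\label{sec:borel}

We prove Theorem \ref{thm:C}, first for $r=2$ and $k=1$, where phase space will have dimension $10$. By Theorem \ref{thm:two} the obstruction must be invisible on compact sets. We arrange for (\ref{eq:MC}) to impose closed conditions on consecutive terms of an infinite sequence of periods.

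\subsection{Analytic sets}
For a sequence $(x_n)_{n\geqs0}$ of complex numbers we write
\begin{equation}\label{eq:Delta}
 \Delta_n^\pm:=(\pm1)^nx_n-(\pm1)^{n-1}x_{n-1}\qquad(n\geqs1)\;.
\end{equation}

\begin{lemma}\label{lem:souslin}
Let $S\subset\R$ be analytic. There are closed sets $D_n^+,D_n^-\subset\C$, for $n\geqs1$, such that a real number $t$ belongs to $S$ if and only if some sequence $(x_n)$ satisfies
\begin{equation}\label{eq:chain}
 x_0=t\;,\qquad\Delta_n^+\in D_n^+\quad\text{and}\quad\Delta_n^-\in D_n^-\quad\text{for all }n\geqs1\;.
\end{equation}
\end{lemma}
\begin{proof}
By \cite[Thm.~25.7]{Kec}, $S=\bigcup_{\sigma\in\N^\N}\bigcap_{n\geqs1}E_{\sigma_1\dots\sigma_n}$, where the sets $E_{\sigma_1\dots\sigma_n}$ are closed and decrease with $n$. Adding a first index $m$ and intersecting with $[-m,m]$, we may assume that they are compact. Let $T_0:=\R$. For $n\geqs1$ let $T_n\subset\R$ be the union of translates of the sets $E_s$, $s\in\N^n$, placed at mutual distance at least $1$. It is closed, and the inclusions define continuous maps $g_n:T_n\to T_{n-1}$. By construction, $t\in S$ if and only if there are $\tau_n\in T_n$ with $\tau_0=t$ and $g_n(\tau_n)=\tau_{n-1}$ for all $n\geqs1$. Define
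$$D_n^\pm:=\{(\pm\ii)^n\tau-(\pm\ii)^{n-1}g_n(\tau)\mid\tau\in T_n\}\;.$$
These are isometric copies of the graph of $g_n$, so they are closed.

Given $(\tau_n)$, the sequence $x_n=\ii^n\tau_n$ satisfies (\ref{eq:chain}). Conversely, assume (\ref{eq:chain}) and suppose by induction that $x_{n-1}=\ii^{n-1}\tau_{n-1}$ with $\tau_{n-1}$ real. There are $\tau,\tau'\in T_n$ with
$$x_n-x_{n-1}=\ii^n\tau-\ii^{n-1}g_n(\tau)\;,\qquad x_n+x_{n-1}=\ii^n\tau'+\ii^{n-1}g_n(\tau')\;.$$
Subtracting gives $\tau=\tau'$ and $g_n(\tau)=\tau_{n-1}$. Adding then gives $x_n=\ii^n\tau$, so we can take $\tau_n:=\tau$.
\end{proof}

\subsection{Construction of the pencil}
Let $\Sigma=\Sigma_0\cup\Sigma_1\cup\cdots$ be the oriented open surface obtained by gluing in a row a disk $\Sigma_0$ and tori with two holes $\Sigma_n$, $n\geqs 1$. We denote the gluing circles by $c_n$, so that $\partial\Sigma_0=c_0$ and $\partial\Sigma_n=c_n-c_{n-1}$. Choose thin open collars $C_n$ around the $c_n$, with disjoint closures, and let $C$ be their union. Every open Riemann surface immerses in $\C$ \cite{GN}, so there is an immersion $(p_1,p_2):\Sigma\to\R^2$. Put
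$$N:=\{(m,z)\in\Sigma\times\R\mid z\neq0\ \text{ or }\ m\in C\}\;.$$
This manifold is connected, and $(p_1,p_2,z)$ are local coordinates everywhere on it; we take $\partial_i=\partial/\partial p_i$. In this section, differential forms and $\diff$ are taken along $\Sigma$, with $z$ as a parameter.

For complex $1$-forms we write $\inn uv:=\frac1{2\ii}\,\bar u\wedge v$. For $n\geqs1$ choose two simple closed curves in $\Sigma_n\setminus\overline C$ which meet transversally in one point. Together these curves form a basis of $H_1(\Sigma)$. Let $\beta_n,\beta_n'$ be closed real $1$-forms, Poincar\'e dual to the two curves and compactly supported in $\Sigma_n\setminus\overline C$, ordered so that $\nu_n:=\beta_n\wedge\beta_n'$ has integral $1$. The forms $\mu_n^\pm:=\beta_n\pm\ii\beta'_n$ satisfy, pointwise,
\begin{equation}\label{eq:mu}
 \inn{\mu_n^\pm}{\mu_n^\pm}=\pm\nu_n\;,\qquad\inn{\mu_n^\pm}{\mu_n^\mp}=0\;.
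\end{equation}
Let $\mu^\pm:=\sum_{n\geqs1}\mu_n^\pm$, and let $\nu_0$ be a $2$-form of integral $1$, compactly supported in $\Sigma_0\setminus\overline C$. Put $\kappa^+:=1$, and choose a smooth function $\kappa^-:\Sigma\to U(1)$ which equals $(-1)^n$ on $C_n$.

Consider the real Lie algebra $\fg:=\C\oplus\C\oplus\R$ with bracket
$$[(u,x,y),(u',x',y')]:=(0,0,-\operatorname{Im}(\bar uu'))\;,$$
and let $V:=N\times\fg$. For $\pm z>0$ define, on sections of $V$,
$$\nabla(u,x,y):=\Big(\diff u,\ \frac1{\kappa^\pm}\Big(\diff(\kappa^\pm x)\mp\frac{1}{2\ii}\,\overline{\mu^\pm}\,u\Big),\ \diff y\Big)\;.$$
Over $C$ both formulas reduce to $\diff$, so $\nabla$ is smooth on $N$. It is flat because $\mu^\pm$ is closed. It acts by derivations, because $\nabla-\diff$ takes values in endomorphisms which map $\fg$ to its center and kill $[\fg,\fg]$.

So far nothing depends on $S$. Choose a smooth curve $w:(0,\infty)\to\C$ which has every complex number as a cluster value for $z\to0$. With $D_n^\pm$ as in Lemma~\ref{lem:souslin}, put $\delta_n^\pm:=\min(1,\operatorname{dist}(\cdot\,,D_n^\pm)^2)$, and choose smooth real functions $\rho_n^\pm$ on $(0,\infty)$ with
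\begin{equation}\label{eq:rho}
 \delta_n^\pm(w(z))-z<\rho_n^\pm(z)<\delta_n^\pm(w(z))\;.
\end{equation}
Below, $w$ and $\rho_n^\pm$ are evaluated at $|z|$. For $t\in\R$ and $\pm z>0$ let
$$R_{12}\,\diff p_1\wedge\diff p_2:=\Big(0,\ -\frac1{\kappa^\pm}\Big(t\nu_0+w\sum_{n\geqs1}\nu_n\Big),\ \pm\sum_{n\geqs1}\rho_n^\pm\nu_n\Big)\;.$$
This vanishes over $C$, so $R_{12}$ extends by zero to a smooth central section of $V$. Section \ref{par:linear} now yields NCI systems $(\T^2\times B,\Pi_t)$ over $B:=N\times\fg^*$, with action variables $p_1,p_2$. The maximal rank of $\pi$ is $2$, and $\Pi_t$ is affine in $t$ by (\ref{eq:Pi}).

Write $\xi_1\diff p_1+\xi_2\diff p_2=(u,x,y)$. By Lemma \ref{lem:linear}, $\Pi_t$ has global angle variables if and only if there are smooth $1$-forms $u,x$ (complex) and $y$ (real) on $N$ such that, for $\pm z>0$,
\begin{align}
 \diff u&=0\;,\label{eq:u}\\
 \diff(\kappa^\pm x)&=\pm\inn{\mu^\pm}u+t\nu_0+w\sum_{n\geqs1}\nu_n\;,\label{eq:x}\\
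 \diff y&=\inn uu\mp\sum_{n\geqs1}\rho_n^\pm\nu_n\;.\label{eq:y}
\end{align}
Equation (\ref{eq:MC}) at $z=0$ follows from these by continuity.

\subsection{Solving the equations}

\begin{prop}\label{prop:solve}
The system (\ref{eq:u})--(\ref{eq:y}) has a smooth solution on $N$ if and only if some sequence satisfies (\ref{eq:chain}).
\end{prop}
\begin{proof}
Let $(u,x,y)$ be a solution. For $z\neq0$ the form $u$ is closed on all of $\Sigma$, so
\begin{equation}\label{eq:decomp}
 u=\sum_{n\geqs1}(u_n^+\mu_n^++u_n^-\mu_n^-)+\diff f
\end{equation}
for some complex numbers $u_n^\pm$ and some function $f$ on $\Sigma$, all depending on $z$. In particular $u$ is exact on $c_n$. By continuity of its period, this also holds for $z=0$. For all $z\in\R$ we can therefore define
$$x_n(z):=\oint_{c_n}x\;,\qquad y_n(z):=\oint_{c_n}\Big(y-\frac1{2\ii}\,\bar f_n\,\diff f_n\Big)\;,$$
where $f_n$ is a primitive of $u$ on $c_n$. The number $y_n(z)$ is real and does not depend on the choice of $f_n$. Since $c_n\times\R\subset N$, both $x_n$ and $y_n$ are continuous on $\R$. Define $\Delta^\pm_n(z)$ by (\ref{eq:Delta}).

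Let $\pm z>0$. Integrating (\ref{eq:x}) over $\Sigma_0$ gives $x_0=t$. Next integrate (\ref{eq:x}) and (\ref{eq:y}) over $\Sigma_n$, for $n\geqs1$. The products of $\diff f$ or $\diff\bar f$ with $\mu_n^+$ or $\mu_n^-$ have integral zero. The integral of $\inn{\diff f}{\diff f}$ is the boundary term which we included in $y_n-y_{n-1}$. So (\ref{eq:mu}) gives
$$\Delta_n^\pm=u_n^\pm+w\;,\qquad y_n-y_{n-1}=|u_n^+|^2-|u_n^-|^2\mp\rho_n^\pm\;,$$
and therefore
$$\pm\big(y_n(z)-y_{n-1}(z)\big)\leqs\big|\Delta_n^\pm(z)-w(|z|)\big|^2-\rho_n^\pm(|z|)\;.$$
Fix $n$ and the sign, and let $z\to0$ along a sequence of that sign for which $w(|z|)\to\Delta_n^\pm(0)$. By (\ref{eq:rho}) we obtain
$$\pm\big(y_n(0)-y_{n-1}(0)\big)\leqs-\delta_n^\pm\big(\Delta_n^\pm(0)\big)\;.$$
The sum of these two inequalities is $\delta_n^+(\Delta_n^+(0))+\delta_n^-(\Delta_n^-(0))\leqs0$. Since the sets $D_n^\pm$ are closed, the sequence $(x_n(0))$ satisfies (\ref{eq:chain}).

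Conversely, let $(x_n)$ satisfy (\ref{eq:chain}). For $\pm z>0$ we have
$$|\Delta_n^\pm-w|^2\geqs\delta_n^\pm(w)>\rho_n^\pm\;,$$
so that
$$u_n^\pm:=\Delta_n^\pm-w\;,\qquad u_n^\mp:=\big(|\Delta_n^\pm-w|^2-\rho_n^\pm\big)^{1/2}$$
are smooth functions on the half-line $\pm z>0$. Define $u$ by (\ref{eq:decomp}) with $f=0$. It vanishes over $C$, so it extends smoothly to $N$. By (\ref{eq:mu}), equations (\ref{eq:u}) and (\ref{eq:y}) hold with $y=0$.

For $n\geqs0$, the form $\nu_n-\nu_{n+1}$ has integral zero and has compact support in the connected open surface obtained from $\Sigma_n\cup\Sigma_{n+1}$ by deleting the $\overline C_m$ with $m\neq n$. So it has a primitive $\gamma_n$ with compact support there. For $\pm z>0$ put
$$x:=\frac1{\kappa^\pm}\sum_{n\geqs0}(\pm1)^nx_n\gamma_n\;.$$
Over $C_n$ both formulas give $x_n\gamma_n$, so $x$ extends smoothly to $N$. Finally, $\diff(\kappa^\pm x)=t\nu_0+\sum_{n\geqs1}\Delta_n^\pm\nu_n$, which is (\ref{eq:x}).
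\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
For $r=2$ and $k=1$, combine Lemma \ref{lem:souslin} and Proposition \ref{prop:solve}. In general, replace $N$ by $N\times\R^{r-2}$ and $\fg$ by $\fg\oplus\mathfrak{so}(3)^{k-1}$. Extend $\nabla$ trivially, keep $R_{12}$, and let $R_{ij}=0$ for the other pairs $i<j$. A solution of the old equations (\ref{eq:MC}), completed by zeros, solves the new ones. A solution of the new equations, restricted to $N\times\{0\}$ and projected to $\fg$, solves the old ones.
\end{proof}

\begin{rem}
For any pencil of data, the pairs $(t,F)$ with $a^F=0$ form a closed subset of the Polish space $\R\times C^\infty(B,\T^r)$. So the set of parameters for which global angle variables exist is always analytic.
\end{rem}

\subsection{Obstruction classes}

\begin{defn}
An \textbf{obstruction class} for a family of systems, indexed by $t\in\R$, consists of a continuous homomorphism $\partial:P\to Q$ of Polish groups and a Borel map $o:\R\to Q$. It \textbf{vanishes} at $t$ if $o(t)\in\partial(P)$.
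\end{defn}

One should think of $o(t)$ as a cocycle, depending measurably on the system, and of $\partial$ as the coboundary map. Spaces of smooth tensors are Polish groups, so this covers de Rham, foliated and Poisson cohomology. It also covers simplicial cochains with countable coefficients, and \v Cech cochains of a countable cover with values in $\cK$ or in a sheaf of Casimirs. A higher order class, defined only where earlier classes vanish, is covered by extending $o$ by the neutral element.

\begin{cor}\label{cor:no}
For all $r\geqs2$ and $k\geqs1$ there is a pencil as in Theorem \ref{thm:C} for which the existence of global action-angle variables is not equivalent to the vanishing of any countable family of obstruction classes.
\end{cor}
\begin{proof}
The set $\partial(P)$ is an injective continuous image of the Polish group $P/\ker\partial$, so it is Borel by the Lusin-Souslin theorem \cite[Thm.~15.1]{Kec}. Hence countably many obstruction classes vanish simultaneously on a Borel set of parameters. Take for $S$ an analytic set which is not Borel \cite[Thm.~14.2]{Kec}.
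\end{proof}

\section{Examples}\label{sec:ex}

In the three examples below, phase space is symplectic, the action lattice is trivial and the Chern class vanishes.

\subsection{Rank two with one non-compact leaf}
Take a projective elliptic surface with an irreducible nodal fiber, and let $\eta$ be a K\"ahler form on it. Restrict the fibration to a disk $D\subset\C=\R^2$ over which the only singular fiber is this nodal fiber, lying over $0$. Deleting the node, we get a submersion $p:B\to D$. The form $\sum_i\diff\theta_i\wedge\diff p_i+\eta$ on $\T^2\times B$ is symplectic. It defines an NCI system of rank two with action variables $p_1,p_2$. The symplectic leaves of $B$ are the fibers of $p$, with area form $\eta$, and all but one of them are compact.

Suppose that global angle variables exist. Their frame defines a flat, area-preserving connection on $p$, which is complete over $D\setminus\{0\}$. Let $h$ be its monodromy around $0$, acting on a smooth fiber $A$. If $K\subset p^{-1}(0)$ is compact, the commuting flows of $Y_1,Y_2$ extend the points of $K$ to horizontal sections over a small disk around $0$. So the fixed point set of $h$ has area at least that of $K$. The fibers $p^{-1}(0)$ and $A$ have the same area, hence this closed set has full measure and $h$ is the identity. This contradicts the Picard-Lefschetz formula, by which $h$ acts non-trivially on $H_1(A)$. Thus compactness cannot be dropped from Theorem \ref{thm:B}~(2).

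\subsection{Rank three with compact leaves}
Let $W\subset\R^3$ be a tubular neighborhood of a sphere or of a torus. Let $V\to W$ be the oriented Euclidean vector bundle of rank $3$ with $w_2(V)\neq0$, viewed as a bundle of Lie algebras $\mathfrak{so}(3)$. A metric connection and its curvature satisfy the conditions of Section \ref{par:linear}. We restrict the resulting system to the unit sphere bundle $B\subset V^*$. This gives a system of rank three on a symplectic manifold of dimension $8$, with proper action map $q:B\to W$.

For the sphere there are no global angle variables. Otherwise $B\simeq W\times S^2$ by Proposition \ref{prop:normal}, so $w_2(TB)=0$. But $w_2(TB)=q^*w_2(V)$, which is non-zero because $q$ has a section. Thus the hypothesis on $W$ cannot be dropped from Theorem \ref{thm:B}~(2).

For the torus, $V$ has a flat metric connection, whose holonomy is generated by half-turns about two perpendicular axes. So (\ref{eq:MC}) has a solution, and global angle variables exist. Yet these data can be pulled back from the sphere by a map of degree one, which is injective on cohomology with any constant coefficients. Hence no such cohomology class on $W$, natural under pullback, detects the obstruction.

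\subsection{Symplectic tori and Hilbert's tenth problem}
The last example combines the averaging argument of \cite[Sect.~5.4]{FLV} with the skew-symmetric Diophantine systems of \cite[Sect.~2]{CKMVW}, whose construction we recall in the proof.

\begin{thm}
For every recursively enumerable set $S\subset\Z$ there is a pencil $\Pi_t=\Pi_0+t\,\Pi'$ of constant symplectic Poisson structures on a torus $\T^2\times B$, with $\Pi_0$ and $\Pi'$ having real algebraic coefficients, such that each $(\T^2\times B,\Pi_t)\to B$ is an NCI system of rank two and such that, for $t\in\Z$, global angle variables exist if and only if $t\in S$. In particular, no algorithm decides whether such a system has global angle variables.
\end{thm}
\begin{proof}
By the Davis-Putnam-Robinson-Matiyasevich theorem \cite{Mat}, $S$ is the set of first coordinates of the solutions $x\in\Z^d$ of a system of polynomial equations with integer coefficients. Adding variables, we may assume that these have degree at most two. With $x_0:=1$, all their monomials are of the form $x_jx_k$.

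Index the coordinates of $u,v\in\Z^{2d+2}$ by $0,\dots,d,0',\dots,d'$, and put $[j,k]:=u_jv_k-u_kv_j$. Replace each $x_jx_k$ by $[j,k']$, and add the equations
$$[0,0']=1\;,\qquad[0,j]=[j',0']=[j,0']-[0,j']=0\quad(1\leqs j\leqs d)\;,\qquad[1,0']=t\;.$$
The brackets are invariant under the action of $SL_2(\Z)$ on the pair $(u,v)$. So for a solution we may assume $(u_0,v_0)=(1,0)$ and $(u_{0'},v_{0'})=(0,1)$. The middle equations then say that $(u_j,v_j)=(x_j,0)$ and $(u_{j'},v_{j'})=(0,x_j)$ for some integers $x_j$, whence $[j,k']=x_jx_k$. We have obtained a system
\begin{equation}\label{eq:skew}
 \Omega_l(u,v)=b_l\qquad(1\leqs l\leqs L)\;,
\end{equation}
with integral skew-symmetric forms $\Omega_l$, integers $b_l$ and $b_L=t$, which is solvable if and only if $t\in S$.

Let $\ell_1,\dots,\ell_L$ be distinct primes and let $J$ be a non-degenerate integral skew-symmetric form. For a large integer $m$, the constant bivector field $\pi:=mJ+\sum_l\sqrt{\ell_l}\,\Omega_l$ on $\T^{2d+2}$ is non-degenerate. On $B:=\T^2\times\T^{2d+2}$, with coordinates $\psi_1,\psi_2$ on the first factor, take the data
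$$Y_i:=\pp{\psi_i}\;,\qquad a_{12}:=-\sum_l\sqrt{\ell_l}\,b_l\;.$$
Then (\ref{eq:Pi}) is a constant symplectic structure $\Pi_t$, affine in $t$.

A map $B\to\T$ is the sum of an integral linear form and a real-valued function. The latter does not contribute to the mean of $a_{12}^F$ over $B$. This mean is therefore $a_{12}+n+\pi(u,v)$, where $u,v\in\Z^{2d+2}$ are the linear parts of $F_1,F_2$ on the second factor, and $n\in\Z$ is the mean of $Y_1F_2-Y_2F_1$. For linear $F$ the function $a_{12}^F$ is constant, and every triple $(n,u,v)$ occurs. So global angle variables exist if and only if
$$n+mJ(u,v)+\sum_l\sqrt{\ell_l}\,\big(\Omega_l(u,v)-b_l\big)=0$$
has an integral solution. Since $1,\sqrt{\ell_1},\dots,\sqrt{\ell_L}$ are linearly independent over $\mathbb Q$, this is equivalent to the solvability of (\ref{eq:skew}). For the last claim, take $S$ non-recursive.
\end{proof}

\end{document}
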